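\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\n}{\mathbf{n}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Pointwise convergence along cubes by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assani proved that the averages
$$\frac{1}{N^2}\sum_{n,m=1}^N f_1(T_1^nx)f_2(T_2^mx)f_3(T_3^{n+m}x)$$
of bounded functions converge a.e.\ for arbitrary measure preserving
transformations $T_1,T_2,T_3$. We give a short proof based on the Hahn--Banach
theorem. The only ergodic theorem it uses is Birkhoff's, and the
Wiener--Wintner theorem is obtained along the way.
\end{abstract}

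\maketitle

\section{Introduction}

In [Be] Bergelson proved the norm convergence of the averages
$$\frac{1}{N^2}\sum_{n,m=1}^N f_1(T^nx)f_2(T^mx)f_3(T^{n+m}x),$$
and in [HK] Host and Kra did the same for cubes of every dimension. Assani
obtained pointwise convergence (see [A3]). He also found in [A1] that the three
functions may be moved by three unrelated transformations, although the averages
$\frac1N\sum_{n=1}^N f_1(T_1^nx)f_2(T_2^nx)$ can then diverge [Ber].
Our purpose is to give a simpler proof of this last theorem.

\begin{theorem}[{[A1]}]
Suppose that $T_1,T_2,T_3$ preserve the measure of a probability space
$(X,\mathcal B,\mu)$ and that $f_1,f_2,f_3\in L^\infty(\mu)$. Then
$$\lim_{N\to\infty}\frac{1}{N^2}\sum_{n,m=1}^N
f_1(T_1^nx)f_2(T_2^mx)f_3(T_3^{n+m}x)$$
exists for a.e.\ $x$.
\end{theorem}

The transformations need not commute, be ergodic or be invertible, and the
probability space is arbitrary.

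The proof in [A1], and the shorter one in [A2, Lemma 4], pass to ergodic
components and project onto the Kronecker factor of each component. They then
quote the Wiener--Wintner theorem [WW] and Bourgain's uniform version of it
[Bou], which is proved with van der Corput's inequality. Chu and Frantzikinakis
[CF] extended Theorem 1 to all dimensions by means of uniformity seminorms and
nilsequences.

Our proof of Theorem 1 uses none of these tools. In place of eigenfunctions we
take the functions whose orbits are sequences of Fourier coefficients of
measures. They are dense for a natural seminorm, because a linear functional
dominated by that seminorm is itself given by such a function. This argument
does not distinguish between ergodic and nonergodic systems. Besides Birkhoff's
theorem it needs the Hahn--Banach theorem and the descriptions of the duals of
$L^1$ and $C(\T)$. Kolmogorov's extension theorem takes care of noninvertible
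maps.

Several ingredients are borrowed. The Fourier estimate in Lemma 1 comes from
[A1], as does the factorization of the average when one sequence is an
exponential. Proving decomposition theorems by Hahn--Banach is an idea of Gowers
[G] and of Reingold, Trevisan, Tulsiani and Vadhan [RTTV], and Walsh [W] applied
it to norm convergence of ergodic averages. The test by which we recognize
Fourier coefficients of measures is classical (compare [Bo]). The statement of
Lemma 2 is essentially a form of Bourgain's theorem. Our contribution is its
proof by duality, of which we know no earlier instance.

For completeness we also prove the second theorem of [A1]. Here the argument is
a standard van der Corput induction, related to those of [A1] and [CF], and we
claim no novelty for it.

\begin{theorem}[{[A1]}]
Let $k\geq1$. For each nonzero $\epsilon\in\{0,1\}^k$ take a weakly mixing
transformation $T_\epsilon$ of $(X,\mathcal B,\mu)$ and
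$f_\epsilon\in L^\infty(\mu)$. Then for a.e.\ $x$
$$\lim_{N\to\infty}\frac1{N^k}\sum_{\n\in\{1,\dots,N\}^k}\ \prod_{\epsilon\neq0}
f_\epsilon(T_\epsilon^{\epsilon\cdot\n}x)
=\prod_{\epsilon\neq0}\int f_\epsilon\,d\mu .$$
\end{theorem}

The proof of Theorem 1 gives a little more. Let $\T$ be the unit circle. We call
a bounded sequence $(a_n)_{n\geq1}$ a \emph{Wiener--Wintner sequence} if
$\frac1N\sum_{n=1}^Na_nz^n$ converges for every $z\in\T$.

\begin{corollary}
Let $T$ preserve $\mu$ and let $f\in L^\infty(\mu)$. For every $x$ outside a
single null set, $(f(T^nx))_{n\geq1}$ is a Wiener--Wintner sequence and
$$\frac1{N^2}\sum_{n,m=1}^Na_nb_mf(T^{n+m}x)$$
converges for all Wiener--Wintner sequences $a$ and $b$.
\end{corollary}

The first assertion is the theorem of [WW] for bounded functions. The second
appears in the arXiv version of [A2] (Propositions 2 and 3, for $f\in L^2$)
under either an ergodicity or a measurability hypothesis.

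\section{Proof of Theorem 1}

Functions are complex valued, and elements of $L^\infty$ are represented by
everywhere bounded measurable functions. For bounded sequences $a,b,c$ indexed
by $n\geq1$ and for $z\in\T$ we put
$$\hat a_N(z)=\frac1N\sum_{n=1}^Na_nz^n,\qquad
\|a\|_*=\limsup_{N\to\infty}\,\sup_{z\in\T}|\hat a_N(z)|,$$
$$M_N(a,b,c)=\frac1{N^2}\sum_{n,m=1}^Na_nb_mc_{n+m}.$$
Let $\cS$ be the space of sequences $s_n=\int_\T z^n\,d\nu(z)$, where $\nu$ is a
finite complex Borel measure. It is stable under complex conjugation. Let
$\overline{\cS}$ be its closure for the seminorm $\|\cdot\|_*$, that is, the set
of bounded sequences $a$ with $\inf_{s\in\cS}\|a-s\|_*=0$.

\begin{lemma}
Let $c\in\overline{\cS}$. Then $c$ is a Wiener--Wintner sequence, and
$M_N(a,b,c)$ converges for all Wiener--Wintner sequences $a$ and $b$.
\end{lemma}

\begin{proof}
If $c_n=\int w^n\,d\nu(w)$, both assertions follow by bounded convergence from
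$$\hat c_N(z)=\int\frac1N\sum_{n=1}^N(zw)^n\,d\nu(w),\qquad
M_N(a,b,c)=\int\hat a_N(w)\hat b_N(w)\,d\nu(w).$$
For any bounded sequence $r$ we have, with $dz$ the Haar probability measure,
$$M_N(a,b,r)=2N\int_\T\hat a_N(z)\,\hat b_N(z)\,\hat r_{2N}(\bar z)\,dz .$$
By Parseval's identity $\|\hat a_N\|_2\leq\|a\|_\infty/\sqrt N$, and likewise
for $b$. So the Cauchy--Schwarz inequality gives
$$\limsup_N|M_N(a,b,r)|\leq2\|a\|_\infty\|b\|_\infty\|r\|_* .$$
Also $\limsup_N|\hat r_N(z)|\leq\|r\|_*$. Taking $r=c-s$ with $s\in\cS$ and
$\|r\|_*$ arbitrarily small, we see that $\hat c_N(z)$ and $M_N(a,b,c)$ are
Cauchy sequences for every $c\in\overline{\cS}$.
\end{proof}

The next lemma is the main step. Given a transformation $T$ and a function $g$,
we write $g[x]$ for the sequence $(g(T^nx))_{n\geq1}$.

\begin{lemma}
If $T$ preserves $\mu$ and $f$ is bounded and measurable, then
$f[x]\in\overline{\cS}$ for a.e.\ $x$.
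\end{lemma}

\begin{proof}
Assume first that $T$ has a measurable inverse. On the space $B$ of bounded
measurable functions consider the seminorm
$$W(g)=\int\|g[x]\|_*\,d\mu(x).$$
The integrand is measurable, since the supremum over $z$ can be taken over a
countable dense set. It is at most $\lim_N\frac1N\sum_{n=1}^N|g(T^nx)|$ a.e., so
Birkhoff's theorem gives $W(g)\leq\|g\|_1$.

Let $p(z)=\sum_j\alpha_jz^j$ be a trigonometric polynomial. Shifting the index
$n$ shows that, uniformly in $N$ and $z\in\T$,
$$\sum_{n=1}^N\Big(\sum_j\alpha_j\,g(T^{n-j}x)\Big)z^n
=p(z)\sum_{n=1}^Ng(T^nx)z^n+O(1).$$
Therefore
\begin{equation}\label{key}
W\Big(\sum_j\alpha_j\,g\circ T^{-j}\Big)\leq\|p\|_\infty W(g)
\leq\|p\|_\infty\|g\|_1 .
\end{equation}

We claim that the subspace
$$V=\{g\in B:\ g[x]\in\cS\text{ for a.e. }x\}$$
is dense in $B$ for $W$. If not, the Hahn--Banach theorem provides a nonzero
linear functional $\ell$ on $B$ that vanishes on $V$ and satisfies
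$|\ell|\leq W$. Since $|\ell(g)|\leq\|g\|_1$, there is $u\in B$ with
$\ell(g)=\int gu\,d\mu$. By \eqref{key}, for every $g\in B$,
$$\Big|\int g\cdot\sum_j\alpha_j\,u\circ T^j\,d\mu\Big|
=\Big|\ell\Big(\sum_j\alpha_j\,g\circ T^{-j}\Big)\Big|
\leq\|p\|_\infty\|g\|_1 .$$
This means that
\begin{equation}\label{dual}
\Big|\sum_j\alpha_j\,u(T^jx)\Big|\leq\|p\|_\infty
\end{equation}
for a.e.\ $x$. Off one null set, \eqref{dual} holds for all $p$ with
coefficients in $\Q+i\Q$, and hence for all $p$. For such $x$ the functional
$p\mapsto\sum_j\alpha_ju(T^jx)$ extends continuously to $C(\T)$, so it is
integration against a finite complex measure. Taking $p(z)=z^n$ we find that
$u[x]\in\cS$. Thus $u\in V$, hence $\bar u\in V$, and
$$\int|u|^2\,d\mu=\ell(\bar u)=0 .$$
So $\ell=0$, a contradiction which proves the claim.

Now choose $g_k\in V$ with $W(f-g_k)\to0$. By Fatou's lemma
$\liminf_k\|f[x]-g_k[x]\|_*=0$ for a.e.\ $x$, and so $f[x]\in\overline{\cS}$ for
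a.e.\ $x$.

For general $T$ we pass to the two-sided shift. Let $K$ be a closed disc
containing the range of $f$, and define $\pi:K^\Z\to K^\N$ by
$\pi(\omega)=(\omega_n)_{n\geq1}$. The process $(f\circ T^n)_{n\geq1}$ is
stationary. By Kolmogorov's extension theorem its law is the image under $\pi$
of a shift invariant Borel probability measure $P$ on $K^\Z$. The invertible
case, applied to $\omega\mapsto\omega_0$, gives a Borel set $E$ with $P(E)=1$
and $\pi(E)\subset\overline{\cS}$. By regularity of $P$ we may take $E$ to be
$\sigma$-compact. Then $\pi(E)$ is Borel, and
$\mu\{x:f[x]\in\pi(E)\}\geq P(E)=1$.
\end{proof}

\noindent\textbf{End of the proof of Theorem 1.}
By Lemma 2, for a.e.\ $x$ the three sequences $a_n=f_1(T_1^nx)$,
$b_n=f_2(T_2^nx)$ and $c_n=f_3(T_3^nx)$ belong to $\overline{\cS}$. By Lemma 1,
$a$ and $b$ are Wiener--Wintner sequences and $M_N(a,b,c)$ converges. \qed

\section{Proof of Theorem 2}

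This section is independent of the previous one. We write $\E_\n$ for the
average over $\n\in\{1,\dots,N\}^k$, and we fix a nonzero
$\epsilon\in\{0,1\}^k$.

\begin{lemma}
Let $T$ be weakly mixing and $f$ bounded and measurable. Let $j\geq0$ and let
$v_1,\dots,v_j\in\Z^k$ satisfy $\epsilon\cdot v_i=1$. Then for a.e.\ $x$ the
inequality
$$\limsup_N\Big|\E_\n\,f(T^{\epsilon\cdot\n}x)\prod_{i=1}^jg_i(\n)\Big|
\leq\Big|\int f\,d\mu\Big|$$
holds for all $g_1,\dots,g_j:\Z^k\to\C$ with $|g_i|\leq1$ and
$g_i(\n+v_i)=g_i(\n)$.
\end{lemma}

\begin{proof}
We use induction on $j$. By Birkhoff's theorem, for a.e.\ $x$,
$$\sum_{n=r+1}^{r+N}f(T^nx)=N\int f\,d\mu+o(N)
\quad\text{uniformly in }0\leq r\leq kN.$$
Summing first over one coordinate $n_i$ with $\epsilon_i=1$ gives the case
$j=0$.

Let $j\geq1$ and call the left hand side $L$. Replacing $\n$ by $\n+hv_j$
changes the average by $o(1)$ and leaves $g_j$ unchanged. We average over
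$1\leq h\leq H$ and remove $g_j$ by the Cauchy--Schwarz inequality. With
$F_{h,h'}=(f\circ T^h)(\bar f\circ T^{h'})$ this yields
$$L^2\leq\frac1{H^2}\sum_{h,h'=1}^H\limsup_N\Big|\E_\n\,
F_{h,h'}(T^{\epsilon\cdot\n}x)
\prod_{i<j}g_i(\n+hv_j)\overline{g_i(\n+h'v_j)}\Big|.$$
The $i$-th factor in the product is still invariant under $v_i$. So the
induction hypothesis, applied to the countably many functions $F_{h,h'}$, gives
$$L^2\leq\frac1{H^2}\sum_{h,h'=1}^H\Big|\int F_{h,h'}\,d\mu\Big|$$
for all $H$, off a null set that does not depend on the $g_i$. By weak mixing
the right hand side tends to $|\int f\,d\mu|^2$.
\end{proof}

\noindent\textbf{End of the proof of Theorem 2.}
Write each function as its integral plus a function of integral zero. By
multilinearity it suffices to show that the limit is $0$ when
$\int f_\epsilon\,d\mu=0$ for some $\epsilon$ and all the functions are bounded
by $1$.

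For each nonzero $\eta\in\{0,1\}^k$ other than $\epsilon$ there is
$v_\eta\in\Z^k$ with $\epsilon\cdot v_\eta=1$ and $\eta\cdot v_\eta=0$. Indeed,
if $\epsilon_i=1$ and $\eta_i=0$ for some $i$, take the basis vector $e_i$.
Otherwise take $e_i-e_l$, where $\epsilon_i=\eta_i=\eta_l=1$ and $\epsilon_l=0$.
Put $g_\eta(\n)=f_\eta(T_\eta^{\eta\cdot\n}x)$ if $\eta\cdot\n\geq1$, and
$g_\eta(\n)=0$ otherwise. Then $g_\eta$ is invariant under $v_\eta$, and
Lemma 3 applied to $T_\epsilon$, $f_\epsilon$ and these $2^k-2$ functions
completes the proof. \qed

\section{Proof of the Corollary}

Lemma 2 provides a null set, depending only on $T$ and $f$, outside which
$f[x]\in\overline{\cS}$. Both assertions then follow from Lemma 1 with $c=f[x]$.
\qed

\end{document}
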